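\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\U}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\half}{\tfrac12}\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}\newcommand{\sig}{\sigma}
\newcommand{\tsig}{\widetilde\sigma}\newcommand{\tZ}{\widetilde Z}
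\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Positive Dixmier products]{Quantization of Covers of Nilpotent Coadjoint Orbits:
Positive Dixmier Products and Their Non-Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regular functions on any cover of a nilpotent coadjoint orbit of a
complex simple Lie algebra carry a positive Dixmier product, that is, a short equivariant
star product with parity whose supertrace is positive. This extends the main theorem of
R.~Brylinski on the double covers attached to Jordan algebras.

We then study her conjectures that the non-local terms $\La^x$ of such a product are
quotients $L^{-1}D^x$ of differential operators. This holds, with an explicit $L$, for all
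covers of orbits of height two. For her double covers, the $D^x$ can be chosen to commute
exactly when the Jordan algebra has rank at most two. For $\fsl(n,\C)$, the canonical
product on an orbit of greater height admits no such quotient formula. Finally we compute
$\gr\E^\la$ for every member of her family of algebras $\E^\la$.
\end{abstract}

\maketitle

{\footnotesize
{\bf Contents}

\S\ref{s1}. Introduction

\S\ref{s2}. The canonical noncommutative model

\S\ref{s3}. Positivity of the Dixmier product

\S\ref{s4}. The operators $\La^x$ in height two

\S\ref{s5}. The operators $\La^x$ in greater height

\S\ref{s6}. The algebras $\E^\la$ for arbitrary $\la$}

\section{Introduction}\label{s1}

Let $G$ be a simply-connected complex simple Lie group with Lie algebra $\g$, and let
$\sig$ be the conjugation defined by a compact form $U$. Fix a non-zero nilpotent
coadjoint orbit $\OO$ and a connected Galois cover $\M$ of $\OO$ with group $\cS$. The
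algebra $\RR=R(\M)$ of regular functions has an Euler grading
$\RR=\oplus_{j\in\frac12\bbN}\RR^j$ and a Poisson bracket of degree $-1$. It contains the
Hamiltonians $\phi^x\in\RR^1$, $x\in\g$. The orbit method predicts a noncommutative
deformation of $\RR$ which is also a unitary representation of $G$. Brylinski
\cite{Br1,Br2} proposed to realize both structures on $\RR$ itself, as follows.

A \emph{perfect Dixmier product} is a $(G\times\cS)$-invariant associative product
$\circ$ on $\RR$, with unit $1$, having two properties. First, for $a\in\RR^j$ and
$b\in\RR^k$,
\begin{equation}\label{short}
\begin{gathered}
a\circ b=\sum_{p=0}^{2\min(j,k)}C_p(a,b),\qquad C_p(a,b)\in\RR^{j+k-p},\\
C_0(a,b)=ab,\quad C_1(a,b)=\half\{a,b\},\quad C_p(a,b)=(-1)^pC_p(b,a).
\end{gathered}
\end{equation}
Second, the pairing $\Q(a,b)=T(a\circ b)$ is non-degenerate, where $T$ takes the constant
term. These axioms imply that the grading is $\Q$-orthogonal, that $T$ is a supertrace,
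and that $\sum_pC_pt^p$ is a strongly $\g$-invariant star product. They also give
\begin{equation}\label{three}
\phi^x\circ a=\phi^xa+\half\eta^x(a)+\La^x(a),\qquad \Q(\phi^xa,b)=\Q(a,\La^xb),
\end{equation}
where $\eta^x=\{\phi^x,\cdot\}$ and $\La^x=C_2(\phi^x,\cdot)$. In particular the $\La^x$
commute. The product is \emph{positive} if some graded antilinear automorphism $\tsig$ of
both products on $\RR$ sends $\phi^x$ to $\phi^{\sig x}$ and makes
$(a|b)=T(a\circ\tsig b)$ a positive definite Hermitian form.

The main theorem of \cite{Br1} (Theorem 8.2.1 there) constructs a perfect Dixmier product
for one family of covers, which we call the \emph{Jordan covers}. For these,
$\g=\g_{-2}\oplus\g_0\oplus\g_2$ is the TKK algebra of a simple Jordan algebra $\g_2$ of
rank $r$, the orbit $\OO$ passes through the unit element, and $\M$ is its double cover.
Positivity for this family is announced in \cite[Remark 8.3.2]{Br1}. Our first result
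removes the restriction on $\M$.

\begin{mthm}\label{t1}
For every $\OO$ and $\M$, the canonical quantization of $\RR$ defines a positive perfect
Dixmier product on $\RR$. The automorphism $\tsig$ is unique. It commutes with $\cS$, and
$\tsig^2=(-1)^{2j}$ on $\RR^j$.
\end{mthm}

A cover which is not Galois inherits such a product from the universal cover, by taking
invariants under a subgroup of $\cS$. In the language of \cite{BPR,ES}, Theorem \ref{t1}
produces a positive even short star product. Beem, Peelaers and Rastelli conjectured that
these exist on the hyperk\"ahler cones of superconformal field theory. Among nilpotent
orbits, earlier constructions cover the minimal orbits \cite{AB} and the cotangent bundles
of flag varieties whose moment map is birational with normal image \cite{Br3}.

The proof relies on deep results of others: the canonical quantization \cite{Lo,LMM}, the
maximality of unipotent ideals \cite{LMM,MM}, and the theorem of Davis and Mason-Brown
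\cite{DM} that unipotent bimodules are unitary. The passage from a trace to a product is
due to Brylinski \cite{Br2} and Kontsevich (see \cite{ES}). These tools make the trace
form definite on each $\cS$-isotypic component, with an unknown sign on each
(\S\ref{s2}). The new step (\S\ref{s3}) shows that all the signs come from a single
central element of $\cS$, which can be absorbed into $\tsig$.

The $\La^x$ are usually not differential operators. For Jordan covers, Brylinski
conjectured \cite[Remark 8.4.2]{Br1} that $\La^x=L^{-1}D^x$. Here $L$ should be an
invariant differential operator with positive spectrum, and the $D^x$ should be commuting
differential operators of degree $-1$. In \cite[\S10]{Br3} she conjectured a similar
formula, without commutativity, for cotangent bundles of flag varieties. Such formulas were
found for minimal orbits \cite{AB} and for projective space \cite{Br4}.

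We say $\OO$ has \emph{height two} if $(\ad e)^3=0$ for $e\in\OO$. This class contains
the minimal orbits and the orbits underlying the Jordan covers.

\begin{mthm}\label{t2}
Suppose $\OO$ has height two, and let $\circ$ be any perfect Dixmier product on $\RR$.
\begin{itemize}
\item[(i)] There is a $(G\times\cS)$-invariant algebraic differential operator $L$ on
$\M$, diagonalizable on $\RR$ with positive spectrum, such that each $D^x=L\La^x$ is the
lift of an algebraic differential operator on $\OO$ of degree $-1$. We can take the
operator \eqref{L} for $L$, and then $\ord D^x\le\ord L+2$.
\item[(ii)] For a Jordan cover, an $L$ as in the first sentence of \textup{(i)} can be
chosen so that the $D^x$ commute if and only if $r\le2$.
\end{itemize}
\end{mthm}

This settles the conjecture of \cite{Br1}. The next result shows that the height
condition is sharp in type $A$, and it disproves the conjecture of \cite{Br3}.

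\begin{mthm}\label{t3}
Let $\M=\OO$ and let $\circ$ be the product of Theorem \ref{t1}. If $\g=\fsl(n,\C)$, then
there is an injective differential operator $L$ on $\RR$ with all $L\La^x$ differential
if and only if $\OO$ has height two. If $\g$ is any simple Lie algebra of rank at least
$2$ and $\OO$ is principal, there is no such $L$.
\end{mthm}

The model used in \cite{Br1} for a Jordan cover belongs to a family of filtered algebras
$\E^\la$, $\la\in\C$, with $R(\OO)\subseteq\gr\E^\la\subseteq\RR$. Put $m=(\dim\g_2)/r$.
By \cite[Theorem 6.1.1]{Br1}, $\gr\E^\la=\RR$ exactly when $\la=\frac12\pm\frac1{4m}$, and
the introduction of that paper asks for the remaining rings. Let $\zeta\in\RR$ be the
square root of the Jordan norm, and let $V^{(k)}$ be the irreducible $G$-module generated
by $\zeta^k$.

\begin{mthm}\label{t4}
If $\la=\frac12\pm\frac k{4m}$ with $k$ a positive odd integer, then
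$\gr\E^\la=R(\OO)\oplus R(\OO)V^{(k)}$. For every other $\la\in\C$ we have
$\gr\E^\la=R(\OO)$.
\end{mthm}

Two problems are left open. Our proof of positivity uses the transitive action of $G$, so
it does not reach general conical symplectic singularities. Also, in height greater than
two we decide the existence of $L$ only in the cases of Theorem \ref{t3}.

\section{The canonical noncommutative model}\label{s2}

\subsection{The cover $\M$}\label{s21}
Identify $\g^*$ with $\g$ by the Killing form $(\cdot,\cdot)$. Choose an
$\fsl(2)$-triple $(e,h,f)$ with $e\in\OO$, $[h,e]=2e$ and $\sig e=-f$. Write $\M=G/H$, so
that $\cS=G^e/H$. Then
\begin{equation}\label{PW}
\RR=\bigoplus_\mu\RR_\mu,\qquad \RR_\mu=V_\mu^*\otimes V_\mu^H,
\end{equation}
where $V_\mu$ is irreducible of highest weight $\mu$. The Euler operator $E$ is the action
of $h/2$ on the second factor. The algebra $\RR$ is finite over $S(\g)$, and $\M$ is the
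open subset of $\Spec\RR$ lying over $\OO$. Let $\alpha$ act on $\RR^j$ by $i^{2j}$. It
reverses the Poisson bracket. Its square is the action of $\exp(\pi ih)\in G^e$, which
therefore defines a central element of $\cS$.

Put $n_0=\exp\frac\pi2(e-f)\in U$. Then $n_0\cdot e=\sig e$ and $n_0^2=\exp(\pi ih)$. The
map $g\mapsto n_0^{-1}\sig(g)n_0$ preserves $G^e$. It fixes pointwise the subgroup
$U\cap G^e$, which meets every component of $G^e$. So $\iota(gH)=\sig(g)n_0H$ is a
well-defined antiholomorphic lift of $\sig$ to $\M$, and it commutes with $\cS$. The
formula $\sig_0a=\overline{\iota^*a}$ defines a graded antilinear Poisson automorphism of
$\RR$ with
\begin{equation}\label{sig0}
\sig_0\phi^x=\phi^{\sig x},\qquad\sig_0^2=\alpha^2.
\end{equation}

\subsection{The algebra $\A$}\label{s22}
A filtered quantization of $\RR$ is a filtered algebra $\A=\cup_{j\in\frac12\bbN}\A_j$,
with $[\A_j,\A_k]\subseteq\A_{j+k-1}$, together with a graded Poisson isomorphism
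$\gr\A\simeq\RR$. The variety $\Spec\RR$ is a conical symplectic singularity. Its filtered
quantizations are therefore classified by their periods, which lie in a vector space
modulo a finite linear group (\cite[Theorem 3.4]{Lo}, \cite[Chapter 4]{LMM}). From now on
$\A$ is the \emph{canonical} quantization, the one of period $0$.

The period is an algebraic de Rham class. It is compatible with isomorphisms and with
conjugation of the ground field, and it changes sign on passing to the opposite algebra.
Hence each element of $\cS$ lifts to a filtered automorphism of $\A$, the map $\sig_0$
lifts to an antilinear one, and $\alpha$ lifts to a filtered anti-automorphism $\beta$.

We normalize these lifts. Since $\A_{1/2}$ is a nilpotent ideal in the Lie algebra $\A_1$,
the Levi--Malcev theorem lifts $x\mapsto\phi^x$ to a Lie homomorphism
$x\mapsto\psi^x\in\A_1$, uniquely up to $\exp\ad\A_{1/2}$. So we can arrange that the
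lifts of $\cS$ fix $\psi^x$, that $\sig_0\psi^x=\psi^{\sig x}$, and that
$\beta\psi^x=-\psi^x$. The lifts are then unique. Indeed, suppose a filtered automorphism
$\theta\ne1$ fixes all $\psi^x$ and $\gr\theta=1$. The leading term of $\theta-1$ is a
non-zero derivation of $\RR$ killing all $\phi^x$, which is impossible as $\M\to\OO$ is
\'etale. By uniqueness, $\cS$ acts on $\A$ and commutes with $\sig_0$.

The derivations $\ad\psi^x$ integrate to an action of $G$, and $\A$ is a Harish-Chandra
bimodule over $\U(\g)$. Let $J$ be the kernel of $\psi:\U(\g)\to\A$. We quote two theorems.
\begin{itemize}
\item[(A)] $J$ is a maximal ideal (\cite{LMM}, completed in \cite{MM}).
\item[(B)] Every irreducible Harish-Chandra bimodule with left and right annihilator $J$
is unitary \cite[Theorem 1.1]{DM}. That is, it has a positive definite Hermitian form for
which left multiplication by $x\in\g$ is adjoint to right multiplication by $\sig x$.
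\end{itemize}

\subsection{The trace form}\label{s23}
Let $T:\A\to\A^G=\C$ be the $G$-invariant projection. Being unique, it is invariant under
$\cS$ and $\beta$, and $T(\sig_0a)=\overline{T(a)}$. Put $(a|b)_0=T(a\,\sig_0b)$. For an
irreducible $\cS$-module $V$, write the isotypic component of $\A$ as
$\A[V]=V\otimes B_V$, where $B_V=\Hom_\cS(V,\A)$.

\begin{lem}\label{eps}
The spaces $\A[V]$ are mutually orthogonal for $(\cdot|\cdot)_0$. On $\A[V]$ this form is
$\epsilon_V$ times a positive definite Hermitian form, where $|\epsilon_V|=1$.
\end{lem}
\begin{proof}
A Harish-Chandra bimodule has the same associated variety as its left annihilator. So by
(A), every non-zero subquotient of $\A$ has annihilators $J$ and associated variety
$\overline\OO$. Over $\OO$, the module $\gr B_V$ is a homogeneous vector bundle whose fiber
is irreducible under $G^e$. Therefore $B_V$ is irreducible, and by (B) it is unitary.

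The form $(\cdot|\cdot)_0$ is $\cS$-invariant. Since $T(\psi^xa)=T(a\psi^x)$, it satisfies
\[
(\psi^xa|b)_0=(a|b\psi^{\sig x})_0,\qquad(a\psi^x|b)_0=(a|\psi^{\sig x}b)_0 .
\]
Schur's lemma gives the result, provided the form does not vanish on any $\A[V]$. Its left
kernel $I=\{a\mid T(a\A)=0\}$ is a right ideal of $\A$ and a sub-bimodule. If $I\ne0$, then
$\A/I$ has smaller associated variety than $\A$, because $\RR$ is a domain. Then $\A/I=0$,
contrary to $T(1)=1$.
\end{proof}

\subsection{Constructing the product}\label{s24}
Give $\A$ the orthogonal sum of the positive forms in Lemma \ref{eps}. Let $\A^j$ be the
orthogonal complement of $\A_{j-1/2}$ in $\A_j$. The symbol maps $\A^j\to\RR^j$ identify
$\A$ with $\RR$, and we write $\circ$ for the resulting product on $\RR$.

\begin{prop}\label{perfect}
The product $\circ$ is a perfect Dixmier product. The identification respects $G$, $\cS$,
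$T$ and $\sig_0$, and takes $\psi^x$ to $\phi^x$. Each $\epsilon_V$ equals $\pm1$.
\end{prop}
\begin{proof}
The $\A^j$ are $\cS$-stable. So they are mutually orthogonal for $(\cdot|\cdot)_0$, and
this form is non-degenerate on each of them. Since
$(b|a)_0=\overline{T((\sig_0^{-1}b)a)}$, we obtain
\[
\A^j=\{a\in\A_j\mid T(a\A_{j-1/2})=0\}=\{a\in\A_j\mid T(\A_{j-1/2}a)=0\}.
\]
Thus $\A^j$ is stable under $G$, $\sig_0$ and $\beta$. Also the pairing $T(ab)$ makes the
$\A^j$ orthogonal and is non-degenerate on each. Now $\beta$ corresponds to $\alpha$, and
$\beta\psi^x=-\psi^x$ forces $\psi^x\in\A^1$.

We finish as in \cite{Br2}. Because $\alpha^2$ is an automorphism of $\circ$, degrees in
a product drop by integers. Because $\alpha$ is an anti-automorphism,
$C_p(a,b)=(-1)^pC_p(b,a)$. This gives $C_1=\half\{\cdot,\cdot\}$ and
\begin{equation}\label{super}
T(ab)=T(b\,\alpha^2a).
\end{equation}
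Suppose $T(abc)\ne0$ with $a,b,c$ of degrees $j,k,l$. Orthogonality gives $j\le k+l$, and
by \eqref{super} also $k\le l+j$. Hence $l\ge|j-k|$, which proves \eqref{short}. Finally
\eqref{sig0} and \eqref{super} give $\overline{(b|a)_0}=T(\sig_0b\,\alpha^2a)=(a|b)_0$. So
$\epsilon_V$ is real.
\end{proof}

\section{Positivity of the Dixmier product}\label{s3}

\subsection{Strategy}\label{s31}
It remains to control the signs.

\begin{prop}\label{z}
There is an element $z\in\cS$ which acts on every irreducible $\cS$-module $V$ by the
scalar $\epsilon_V$.
\end{prop}

The proof occupies \S\ref{s32}--\S\ref{s34}. We pass to a classical limit of the unitary
bimodule $\cH=\A^\cS$. The limit yields two points of $\M$ in one fiber, and $z$ is the
element relating them.

The form $(\cdot|\cdot)_0$ is positive on $\cH$ since $(1|1)_0=1$. The completion of $\cH$
carries an irreducible unitary representation $\pi$ of $G$. Let $\cH_\mu=\cH\cap\RR_\mu$,
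and let $N$ be the operator acting on $\cH_\mu$ by $1+|\mu|$. Put $d=\dim_\C\OO$. By
\eqref{PW}, the degrees occurring in $\RR_\mu$ are $O(|\mu|)$. Hence
\begin{equation}\label{count}
\sum_{|\mu|\le t}\dim\cH_\mu=O(t^d).
\end{equation}

The algebra $\A\otimes\A^{op}$ acts on $\A$ by $(a\otimes b)c=acb$. By \eqref{sig0} and
\eqref{super}, adjoints for $(\cdot|\cdot)_0$ are given by
\begin{equation}\label{star}
(a\otimes b)^*=\sig_0^{-1}b\otimes\sig_0a .
\end{equation}
This involution commutes with the diagonal actions of $U$ and $\cS$. So
$\B=(\A\otimes\A^{op})^\cS$ is a filtered $*$-algebra acting on $\cH$, with
$\gr\B=(\RR\otimes\RR)^\cS$. It contains the image of $\U(\g\oplus\g)$. Each $u\in\B$ is
$G$-finite, and so maps $\cH_\mu$ into $\sum_\nu\cH_{\mu+\nu}$, where $\nu$ runs over a
finite set independent of $\mu$.

\subsection{A symbol map}\label{s32}

\begin{lem}\label{upper}
If $u\in\B_k$, then $\|u|_{\cH_\mu}\|=O((1+|\mu|)^k)$.
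\end{lem}
\begin{proof}
Let $x_i$ be an orthonormal basis of the Lie algebra of $U$, and put
$l_i=\psi^{x_i}\otimes1$. Then $l_i^*=1\otimes\psi^{x_i}$ commutes with $l_i$. The sums
$\sum l_i^2$ and $\sum(l_i^*)^2$ are scalars, while $\sum(l_i-l_i^*)^2$ is the Casimir
operator of $U$. So $\sum l_i^*l_i$ is $O((1+|\mu|)^2)$ on $\cH_\mu$. This proves the
estimate for the image of $\U_k(\g\oplus\g)$.

Next consider $\B^G$, which preserves each $\cH_\mu$. The algebra $\gr\B^G$ is finite over
$S(\g\oplus\g)^G$. Choose finitely many self-adjoint $c_i\in\B^G_{d_i}$, with $d_i>0$,
whose symbols generate it. Let $s=s(\mu)$ be the largest of the numbers $1+|\mu|$ and
$\|c_i|_{\cH_\mu}\|^{1/d_i}$. Every element of $\B^G_k$ has norm $O(s^k)$ on $\cH_\mu$.
Integrality gives for each $i$ a relation
\[
c_i^n+u_1c_i^{n-1}+\dots+u_n\in\B^G_{nd_i-1/2},
\]
with $u_p\in\U(\g\oplus\g)^G$ of order at most $pd_i$. If $c_i$ attains the maximum defining
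$s$, then $c_i^n$ has norm $s^{nd_i}$ on $\cH_\mu$, and the relation gives
\[
1\le C\Big(\big((1+|\mu|)/s\big)^{d_i}+s^{-1/2}\Big)
\]
with $C$ independent of $\mu$. Hence $s=O(1+|\mu|)$, and the estimate holds for $\B^G$.

For general $u\in\B_k$, take a basis $v_p$ of the $U$-span of $u$, orthonormal for an
invariant inner product. Then $\sum v_p^*v_p\in\B^G_{2k}$, and the estimate for this element
bounds every $v_p$.
\end{proof}

Let $u\in\B_k$. By the lemma, and since $u$ shifts $\mu$ by a bounded amount,
$N^{-a}uN^{a-k}$ is bounded for each real $a$. Its class modulo compact operators is
independent of $a$, and vanishes if $u\in\B_{k-1/2}$. So, as in the pseudodifferential
calculus, these classes define a unital $*$-homomorphism $\varrho$ from
$(\RR\otimes\RR)^\cS$ to the Calkin algebra of the completion of $\cH$. Taking $a=k/2$, we
see that if $u\ge0$ on $\cH$, then $\varrho$ sends the symbol of $u$ to a positive element.

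\subsection{The symbol map detects the open orbit}\label{s33}
Regard $\g$ as a real Lie algebra. For $\varphi\in C_c^\infty(\g)$ and large $t$, put
$\pi_t(\varphi)=\int_\g\varphi(y)\pi(\exp(y/t))\,dy$. Barbasch and Vogan \cite{BV} proved
that an irreducible character has an asymptotic expansion at the identity. The degree of the
leading term is minus the Gelfand--Kirillov dimension. Its Fourier transform is a
combination of Liouville measures on real nilpotent orbits of maximal dimension in the
associated variety of the annihilator. For $\pi$, the dimension is $d$ and the only such
orbit is $\OO$. Thus
\begin{equation}\label{BV}
\lim_{t\to\infty}t^{-d}\Tr\pi_t(\varphi)=c\int_\OO\widehat\varphi,\qquad c\ne0 .
\end{equation}

\begin{lem}\label{lower}
If $P\in S^k(\g)$ has non-zero image $\phi^P$ in $\RR$, then
$\varrho(\phi^P\otimes1)\ne0$.
\end{lem}
\begin{proof}
Let $u\in\U_k(\g)\otimes1$ have symbol $P$. Integration by parts in exponential
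coordinates gives $t^{-k}u\,\pi_t(\varphi)=\pi_t(\varphi_t)$. Here $\varphi_t$ converges in
$C_c^\infty(\g)$, and the Fourier transform of the limit is a fixed non-zero multiple of
$P\widehat\varphi$. Choose $\varphi$ with $\int_\OO P\widehat\varphi\ne0$. By \eqref{BV} and
the Banach--Steinhaus theorem, $t^{-k-d}\Tr(u\,\pi_t(\varphi))$ has a non-zero limit.

Suppose $Y=uN^{-k}$ is compact. Fix $l>k+d$ and write
\[
t^{-k}u\,\pi_t(\varphi)=Y\cdot\frac{(N/t)^k}{(1+N/t)^l}\cdot(1+N/t)^l\pi_t(\varphi).
\]
The third factor is bounded uniformly in $t$, by the same integration by parts applied to
powers of the Casimir operator of $U$. The second factor has operator norm at most $1$, and
trace norm $O(t^d)$ by \eqref{count}. Approximating $Y$ in norm by operators of finite rank,
we find that the trace of the product is $o(t^d)$. This is a contradiction.
\end{proof}

\subsection{Proofs of Proposition \ref{z} and Theorem \ref{t1}}\label{s34}
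Choose a homogeneous $P\in S(\g)$ which vanishes on $\overline\OO-\OO$ but not on $\OO$. The
closure of the image of $\varrho$ is a commutative $C^*$-algebra. By Lemma \ref{lower}, it
has a character which is non-zero on $\varrho(\phi^P\otimes1)$. The pullback of this
character to $(\RR\otimes\RR)^\cS$ is evaluation at a pair $(p,p')$ of points of
$\Spec\RR$, and $p\in\M$ by the choice of $P$. Characters respect $*$, so \eqref{star} gives
$\phi^{\sig x}(p')=\overline{\phi^x(p)}$ for all $x$. Thus $p'\in\M$, and $\iota(p')=zp$ for
some $z\in\cS$.

Let $V$ be an irreducible unitary $\cS$-module and let $v\in V$. Since $\cS$ acts freely
at $p$, there is an $\cS$-equivariant regular map $\Phi:\M\to V$ with $\Phi(p)=v$. The
central element $\alpha^2$ is a scalar on $V$, so the degrees of the homogeneous components
of $\Phi$ differ by integers. Multiplying them by powers of some $\phi^x$ with
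$\phi^x(p)=1$, we may assume $\Phi$ is homogeneous, say of degree $j$.

Let $a_i\in\A^j\cap\A[V^*]$ be the coordinates of $\Phi$ in an orthonormal basis. Then
$u=\sum a_i\otimes\sig_0a_i$ lies in $\B_{2j}$. By \eqref{star},
$(ub|b)_0=\sum(a_ib|a_ib)_0$ for $b\in\cH$. So $\epsilon_{V^*}u\ge0$ on $\cH$, and applying
our character gives
\[
0\le\epsilon_{V^*}\sum_i a_i(p)\overline{a_i(zp)}=\epsilon_{V^*}\langle v,zv\rangle .
\]
The eigenvalues of $z$ are roots of unity and $v$ is arbitrary. So $z$ acts by the sign
$\epsilon_{V^*}$ on $V$, and hence also on $V^*$. This proves Proposition \ref{z}.

In particular $z$ is central and $z^2=1$. Put $\tsig=\sig_0z$. It commutes with $\cS$, its
square is $\alpha^2$, and $T(a\circ\tsig b)=(a|zb)_0$ is positive definite. Any other
choice of $\tsig$ differs from this one by an automorphism of $\RR$ fixing all $\phi^x$,
that is, by an element of $\cS$. Positivity forces its eigenvalues to be positive, so it is
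trivial. This proves Theorem \ref{t1}. \qed

\section{The operators $\La^x$ in height two}\label{s4}

Throughout this section $\OO$ has height two and $\circ$ is any perfect Dixmier product. We
compare $C_2$ with a bidifferential operator which is not invariant, and control the
difference by the center of $\U(\g)$. The idea of using Casimir operators in this way
comes from equivariant quantization \cite{DLO}.

\subsection{The operator $L$}\label{s41}
Let $\g=\oplus_{i=-2}^2\,\g_i$ be the grading by $\ad h$, and put $\fn=\g_1\oplus\g_2$.
Choose a Cartan subalgebra $\fh\ni h$ and positive roots so that $h$ is dominant. Let $\rho$
be their half-sum, and let $W_0\subset W$ be the Weyl groups of $\g_0$ and $\g$.

Since $\fn\subset\g^e$, the space $V_\mu^H$ lies in the irreducible $\g_0$-module
$V_\mu^\fn$. So $\RR_\mu$ has degree $\mu(h)/2$. The center of $\U(\g_0)$ acts on
$G/\exp\fn$ by right differentiation and commutes with right translation by $G^e$. It
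therefore acts on $\M$. By the Harish-Chandra isomorphism, each $z$ in
$\cZ=S(\fh)^{W_0}$ defines a $(G\times\cS)$-invariant differential operator on $\M$, of order
at most $\deg z$, acting on $\RR_\mu$ by $z(\mu+\rho)$. The element $h\in\cZ$ acts as
$2E+\rho(h)$. An element of $S(\fh)^W$ acts through the center of $\U(\g)$, so it is a
polynomial of the same degree in the $\eta^x$.

Define elements of $\cZ$, as polynomials in $\xi\in\fh^*$, by
\begin{equation}\label{L}
L_0(\xi)=\prod_{h'\in Wh}\big(4+\xi(h-h')\big),\quad
L_1(\xi)=\prod_{\nu}L_0(\xi-\nu),\quad L=L_0L_1,
\end{equation}
where $\nu$ runs over the roots in $\g_2$. Let $q$ be the cardinality of $Wh$.

\begin{lem}\label{Lprop}
The spectrum of $L$ on $\RR$ is positive, and $\ord L_0=q-1$. For each $x\in\g$ there is a
differential operator $B^x$ on $\M$ with $L_1\phi^x=B^xL_0$.
\end{lem}
\begin{proof}
For $h'\ne h$ we have $(\mu+\rho)(h-h')>0$ and $\nu(h')\ge-2$. The corresponding factor of
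$L_0(\mu+\rho-\nu)$ is $2+\nu(h')+(\mu+\rho)(h-h')>0$. The factor for $h'=h$ is $4$. So
$L_0$ and $L_1$ have positive spectrum.

Clearly $\ord L_0\le q-1$. Let $\mu_0$ be twice the sum of the roots in $\fn$. The
centralizer of $(e,h,f)$ preserves non-degenerate bilinear forms on $\g_1$ and $\g_2$, so
the character $\mu_0$ is trivial on $G^e$. Hence $\RR_{\mu_0}\ne0$. The weight $\mu_0$ is
dominant with stabilizer $W_0$, so $\mu_0(h-h')>0$ for $h'\ne h$. If $a\in\RR_{\mu_0}$ is a
highest weight vector, then $L_0(a^k)/a^k=L_0(k\mu_0+\rho)$ has degree $q-1$ in $k$. Thus
$\ord L_0\ge q-1$.

Multiplication by $\phi^x$ shifts $\mu$ by a weight of $\g$ and raises degree by $1$. So it
maps $\RR_\mu$ into $\sum_\nu\RR_{\mu+\nu}$, with $\nu$ as in \eqref{L}. Write
$\prod_\nu(L_0(\xi-\nu)-t)=\sum_kz_k(\xi)t^k$. Then $z_k\in\cZ$, $z_0=L_1$, and
$\sum_kz_k\phi^xL_0^k=0$ on $\RR$. This gives $B^x$.
\end{proof}

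\subsection{Comparison with a local product}\label{s42}
Let $\K$ be the fraction field of $\RR$. Differential operators $\RR\to\K$ extend uniquely
to $\K$. For a linear map $\kappa:\RR\to\K$, put
$\delta\kappa(a,b)=a\kappa(b)-\kappa(ab)+\kappa(a)b$.

\begin{lem}\label{kappa}
We have $C_2=C'+\delta\kappa$, where $C'$ is a bidifferential operator on $\K$ of order at
most $2$ in each argument, and $L_0\kappa$ is a differential operator of order at most $q+2$.
\end{lem}
\begin{proof}
Choose a torsion-free symplectic connection on an affine open subset of $\M$. Let $C'(a,b)$
be $\frac18$ of the contraction of the Hessians of $a$ and $b$ with two copies of the
Poisson tensor. This operator is symmetric, and $ab+\frac t2\{a,b\}+t^2C'(a,b)$ is
associative modulo $t^3$ \cite{BFFLS}. So $C_2-C'$ is a symmetric Hochschild cocycle on $\RR$
with values in $\K$. It defines a commutative algebra $\RR\oplus\K\varepsilon$ with
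$\varepsilon^2=0$. The localization at $\K\varepsilon$ is a square-zero extension of $\K$ by
$\K\varepsilon$, which splits because $\K$ is separable over $\C$. On $\RR$ the splitting has
the form $a\mapsto a-\kappa(a)\varepsilon$, and then $C_2-C'=\delta\kappa$.

Since $C_2$ is invariant and has degree $-2$, each of the maps
\[
\theta=\eta^x\kappa-\kappa\eta^x,\qquad\theta=(h+4)\kappa-\kappa h
\]
has $\delta\theta$ bidifferential of order at most $2$ in each argument. So the commutator of
$\theta$ with any multiplication operator has order at most $2$. That is, $\theta$ is a
differential operator of order at most $3$.

The polynomial $p(t)=\prod_{h'\in Wh}(t-h')$ has coefficients in $S(\fh)^W$, and satisfies
$p(h)=0$ and $p(h+4)=L_0$. Hence
\[
L_0\kappa=p(h+4)\kappa-\kappa\,p(h).
\]
Here $p(h)$ is written as a combination of products of at most $q$ factors $\eta^x$ or $h$,
and $p(h+4)$ is the same combination with $h+4$ in place of $h$. Moving $\kappa$ across one
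factor at a time shows that the right side is differential of order at most $(q-1)+3$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}(i)}\label{s43}
By Lemma \ref{kappa}, $\La^x=A^x+\phi^x\kappa-\kappa\phi^x$, where $A^x$ is differential of
order at most $2$. Lemma \ref{Lprop} now gives
\[
D^x=L\La^x=LA^x+L_0B^x(L_0\kappa)-L_1(L_0\kappa)\phi^x .
\]
This is a differential operator on $\K$. It preserves $\RR$, so it is regular on $\M$. It has
degree $-1$ and commutes with $\cS$, so it descends to $\OO$.

In the skew field of fractions of the differential operators on $\K$, put
$\widehat\kappa=L_0^{-1}(L_0\kappa)$. This element has order at most $(q+2)-(q-1)=3$. The
formula above says $L^{-1}D^x=A^x+[\phi^x,\widehat\kappa]$. Taking a commutator with a function
lowers order, so $L^{-1}D^x$ has order at most $2$. \qed

\subsection{Proof of Theorem \ref{t2}(ii)}\label{s44}
Let $\M$ be a Jordan cover. Then $\RR$ is multiplicity-free with self-dual $G$-types, and the
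$\g_2$-invariants in $R(\OO)$ form the polynomial ring $S(\g_2)$ \cite[\S2.4]{Br1}.

Suppose $r\le2$. If $r=1$, then $\OO$ is the minimal orbit of $\fsl(2,\C)$. If $r=2$, then
$\g\simeq\fso(p+2,\C)$, and $\RR$ is the ring of functions on the minimal orbit of
$\RR^1\simeq\fso(p+3,\C)$ \cite{BK}. By \eqref{short}, $a\circ b-b\circ a=\{a,b\}$ for
$a\in\RR^1$, so $\circ$ is invariant under the Lie algebra $\RR^1$. In both cases apply part
(i) to this Lie algebra. It acts irreducibly on each non-zero $\RR^j$, so $L$ is a scalar
there. Hence the $L\La^x$, $x\in\g$, commute with $\cS$ and with each other.

Now let $r\ge3$. Suppose $L$ is any invariant differential operator with positive spectrum
such that the $D^x=L\La^x$ are commuting differential operators.

\emph{Step 1: $L$ is a polynomial in $E$.} The operator $L$ is a scalar on each $G$-type, so
it preserves degree and is $\Q$-self-adjoint. Cancel $L$ in $D^xD^y=D^yD^x$ and take adjoints
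using \eqref{three}. In the ring $S(\g_2)$ this gives
\[
x\,L(yb)=y\,L(xb)\qquad(x,y\in\g_2,\ b\in S(\g_2)).
\]
So $y$ divides $L(yb)$. If $y_1,\dots,y_k\in\g_2$ are pairwise non-proportional, it follows
that $y_1\cdots y_k$ is an eigenvector of $L$. These products span $S^k(\g_2)$ and are
parametrized by an irreducible variety, so they share one eigenvalue $\ell(k)$. Then
$L=\ell(k)$ on $R^k(\OO)$. Also $\ell(k)=L(y^k)/y^k$ is a polynomial in $k$. Thus $L=\ell(E)$.
Let $n=\deg\ell$, and rescale so that $\ell$ is monic.

\emph{Step 2: an identity of symbols.} The fraction $L^{-1}D^x$ equals the one in
\S\ref{s43}, since the two denominators commute. Hence $\ord D^x\le n+2$. Identify $T_e^*\OO$
with $[\g,e]$. At a point $y$ of this space, the symbols of $\eta^x$ and $E$ are, up to sign,
$(x,y)$ and $\half(h,y)$. The symbol of $D^x$ of order $n+2$ is $(x,v)$ for some $v\in\g$
depending on $y$. By equivariance, $v$ commutes with $\g^e\cap\g^y$.

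Let $x_i$ be an orthonormal basis of $\g$. The invariant $\sum\phi^{x_i}\circ\phi^{x_i}$ is a
constant. Taking the degree zero part of left multiplication by it, we see that
\[
\sum_i\big(\phi^{x_i}\La^{x_i}+\La^{x_i}\phi^{x_i}+\tfrac14(\eta^{x_i})^2\big)
\]
is a scalar. Multiply on the left by $\ell(E)\ell(E-1)$, use
$\ell(E-1)\phi^x=\phi^x\ell(E)$, and take symbols of order $2n+2$. Where $(h,y)\ne0$, we get
\begin{equation}\label{symb}
2(e,v)=\pm\tfrac14\big(\half(h,y)\big)^n(y,y).
\end{equation}

\emph{Step 3: a point where \eqref{symb} fails.} Write $e=e_1+\dots+e_r$, where the $e_i$ are
root vectors for the strongly orthogonal long roots $\gamma_1,\dots,\gamma_r$ of
Harish-Chandra. Their coroots $h_i$ lie in $[\g,e]$ and sum to $h$. Take
$y=h_1-h_2-\dots-h_r$. Then $(h,y)=(2-r)(h_1,h_1)$ and $(y,y)$ are non-zero, so $(e,v)\ne0$.

For each $j\ge2$, the Peirce decomposition gives a root $\nu_j$ in $\g_2$ equal to $1$ on $h_1$
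and $h_j$, and to $0$ on the other $h_i$. Its root vector $u_j$ commutes with $e$ and $y$, and
hence with $v$. So $v$ is orthogonal to $[u_j,\g]$. This space contains $e_1$ and $e_j$,
because $\gamma_1-\nu_j$ and $\gamma_j-\nu_j$ are roots. Therefore $(e,v)=0$, a
contradiction. \qed

\section{The operators $\La^x$ in greater height}\label{s5}

In this section $\OO$ and $\circ$ are as in Theorem \ref{t3}. Then $\overline\OO$ is normal
(Kostant; Kraft and Procesi \cite{KP}) and is resolved by the cotangent bundle of a flag
variety. The canonical quantization is the algebra of differential operators on half-forms,
so $\circ$ is the product of \cite{Br3}. The negative answer below is suggested by
\cite{EKRS}, where traces on the Kleinian singularity $A_2$ lead to discrete Painlev\'e
equations.

\subsection{A necessary condition}\label{s51}
Let $(e_\theta,h_\theta,f_\theta)$ be the triple of the highest root. Regard $T$ as a
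functional on $\U(\g)$, and put $m_k=T(f_\theta^ke_\theta^k)$.

\begin{lem}\label{ratio}
Each $m_k$ is non-zero. If $L$ and $L\La^{f_\theta}$ are differential operators and $L$ is
injective, then $m_{k+1}/m_k$ is a rational function of $k$ for large $k$.
\end{lem}
\begin{proof}
Put $a=\phi^{e_\theta}$ and $b=\phi^{f_\theta}$. Since $\RR$ is a quotient of $S(\g)$, the
$2k$-eigenspace of $h_\theta$ in degrees at most $k$ is $\C a^k$. Likewise the
$(-2k)$-eigenspace is $\C b^k$. So these powers are also $\circ$-powers, and
$m_k=\Q(b^k,a^k)\ne0$. By \eqref{three}, $\La^{f_\theta}a^{k+1}=(m_{k+1}/m_k)a^k$. Apply $L$
and divide by $a^k$. Both $L\La^{f_\theta}(a^{k+1})/a^k$ and $L(a^k)/a^k$ are polynomials in
$k$ with coefficients in $\K$, and the second is non-zero. The claim follows.
\end{proof}

\subsection{The generating function}\label{s52}
The functional $T$ is the projection of $\U(\g)$ onto its center, followed by the
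infinitesimal character $\chi$ of $J$. This recipe depends polynomially on $\chi$, and for
regular integral $\chi$ it gives the normalized trace of a finite-dimensional representation.
So it suffices to check the following identities of power series in such representations.

Put $y=2\cosh t-2$. In $SL(2,\C)$, the elements $\exp(f_\theta)\exp(ye_\theta)$ and
$\exp(th_\theta)$ have the same trace. Hence
\begin{equation}\label{gen}
T(\exp th_\theta)=\sum_{k\ge0}\frac{m_k}{k!^2}\,y^k .
\end{equation}

Let $\g=\fsl(n,\C)$ and $\chi=(\chi_1,\dots,\chi_n)$. Put $P(s)=\prod_i(s-\chi_i)$, and let
$\Phi(t)$ be the sum of the residues of $e^{st}/P(s)$. In Weyl's formula at
$\exp(th_\theta)$, the denominator becomes a multiple of $y^{n-2}\sinh t$. The numerator
becomes the determinant with rows $(e^{\chi_it})$, $(e^{-\chi_it})$,
$(\chi_i^{n-3}),\dots,(1)$. Expand it along the first two rows and divide by the Vandermonde
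determinant of $\chi$. Up to sign, the result is
\[
\sum_{i,j}\frac{(\chi_i-\chi_j)e^{(\chi_i-\chi_j)t}}{P'(\chi_i)P'(\chi_j)}
=\frac d{dt}\big(\Phi(t)\Phi(-t)\big).
\]
As $dy=2\sinh t\,dt$, we obtain a special case of a formula of Gorin and Panova \cite{GP}:
\begin{equation}\label{weyl}
y^{n-2}\,T(\exp th_\theta)=c_n\frac d{dy}\big(\Phi(t)\Phi(-t)\big),\qquad c_n\ne0 .
\end{equation}

\subsection{Proof of Theorem \ref{t3}}\label{s53}
Let $\g=\fsl(n,\C)$, and let $n_1,\dots,n_l$ be the column lengths of the partition of $\OO$.
Height two means $l=2$, and then Theorem \ref{t2} applies. So assume $l\ge3$, and suppose $L$
exists.

The character $\chi$ is the concatenation of the strings
$(\frac{n_i-1}2,\frac{n_i-3}2,\dots,\frac{1-n_i}2)$. It is symmetric about $0$, so
$\Phi(-t)=\pm\Phi(t)$. By Lemma \ref{ratio}, \eqref{gen} and \eqref{weyl}, the ratio of
consecutive coefficients of $\Psi=\Phi^2$, as a series in $y$, is eventually rational. So there
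are non-zero polynomials $P_1,P_2$ with
\[
P_1(\vartheta)\Psi=yP_2(\vartheta)\Psi,\qquad\vartheta=y\,d/dy .
\]
If this equation has order $p$, its leading coefficient has the form $y^p(c'-c''y)$, with at
most a simple zero at $y=-4$. It therefore has at least $p-1$ independent solutions holomorphic
at $-4$. Thus the local monodromy $s$ at that point satisfies
$\operatorname{rank}(1-s)\le1$.

In the variable $t$, the operator $s$ is induced by $t\mapsto2\pi i-t$. Let $\tau$ be
translation by $2\pi i$. The span $\mathcal V$ of the functions $\tau^k\Psi$, $k\in\Z$,
consists of solutions and is stable under $s$ and $\tau$. Since $s\tau s=\tau^{-1}$, the
operator
\[
\tau-\tau^{-1}=(1-s)\tau+s\tau(1-s)
\]
has rank at most $2$ on $\mathcal V$.

We now compute this rank. Let $a$ of the $n_i$ be odd and $b$ be even. Write
$\Phi=\Phi_0+\Phi_1$, separating the residues at $\Z$ from those at $\frac12+\Z$. The largest
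pole orders in these two sets are $a$ and $b$. So $\Phi_0$ and $\Phi_1$ are real exponential
polynomials, of degrees $a-1$ and $b-1$ in $t$ (degree $-1$ meaning zero). Put
\[
\Psi_+=\Phi_0^2+\Phi_1^2,\qquad\Psi_-=2\Phi_0\Phi_1 .
\]
Then $\Psi_+$ has $2\pi i$-periodic coefficients. Its degree is $2\max(a,b)-2$, since real
squares cannot cancel. If $ab\ne0$, then $\Psi_-$ has antiperiodic coefficients and degree
$a+b-2$. Thus $\Psi_+$ and $\Psi_-$ generate Jordan blocks of $\tau$ with eigenvalues $1$ and
$-1$, and $\mathcal V$ is their sum. On each non-zero block, the rank of $\tau-\tau^{-1}$
equals the degree. If $ab=0$, the total rank is $2l-2\ge4$. Otherwise it is at least
$2+1=3$. Both cases are contradictory.

Finally let $\OO$ be principal in a simple $\g$ of rank at least $2$, so that $\chi=0$. Use
Weyl's product formula for the character at $\chi=k\rho$, and let $k\to0$. This gives
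\[
T(\exp th_\theta)=\prod_{\nu>0}\frac{t\nu(h_\theta)/2}{\sinh(t\nu(h_\theta)/2)}
=\frac t{\sinh t}\Big(\frac{t/2}{\sinh(t/2)}\Big)^{2n-4},
\]
where $n\ge3$ is the dual Coxeter number. So the $m_k$ agree with those of the principal orbit
of $\fsl(n,\C)$. We have just shown that their ratios are not eventually rational, and Lemma
\ref{ratio} finishes the proof. \qed

\section{The algebras $\E^\la$ for arbitrary $\la$}\label{s6}

\subsection{The setting}\label{s61}
Let $\M$ be a Jordan cover. We recall what we need from \cite[\S4--6]{Br1}. Let
$F\in S^r(\g_2)$ be the Jordan norm, viewed as a function on $\g_{-2}$. Let $\tZ$ be the double
cover of $\{F\ne0\}$ on which $w=\sqrt F$ is defined. The Lie algebra $\g$ acts on $\tZ$ by
differential operators $\pi_\la^x$. Here $\g_2$ acts by multiplication, $\g_0$ by its natural
vector fields plus constants, and $\g_{-2}$ by second order operators killing $1$. Put
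$c=2m(\la-\half)$. By \cite[Lemma 6.4.1]{Br1},
\begin{equation}\label{comm}
[\pi_\la^y,w]=-w\,\partial^y-(c+\half)\,\partial^y(w)\qquad(y\in\g_{-2}),
\end{equation}
where $\partial^y$ is the directional derivative.

The algebra $\E^\la$ consists of the differential operators on $\tZ$ which are $\g$-finite under
the $\ad\pi^x_\la$. The deck transformation splits it into even and odd parts. By
\cite[Proposition 4.6.2, Theorem 5.1.1]{Br1}, there is an embedding
$\gr\E^\la\subseteq\RR$, equivariant for $G$ and the deck transformations, under which the even
part gives $R(\OO)$. Since $\RR$ is multiplicity-free, it remains to find the highest weight
vectors of the odd part.

Order the roots of \S\ref{s44} so that $\gamma_1>\dots>\gamma_r$. Then $\gamma_r$ is the unique
simple root in $\g_2$. By Schmid's theorem (see \cite[Theorem 6.2.1]{Br1}), the highest weight
vectors in $S(\g_2)$ are the monomials in $\Delta_1,\dots,\Delta_r=F$, where $\Delta_i$ has
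weight $\gamma_1+\dots+\gamma_i$. Let $y$ be a root vector for $-\gamma_r$, and put
$\Delta=\partial^y(F)$. This is a non-zero multiple of $\Delta_{r-1}$, with $\Delta_0=1$. For
$i<r$, the element $\Delta_i\in\E^\la$ is a highest weight vector whose weight is orthogonal to
$\gamma_r$. So it commutes with $\pi^y_\la$.

\subsection{Proof of Theorem \ref{t4}}\label{s62}
From \eqref{comm} and $\pi_\la^y(1)=0$, induction in both directions gives
\[
\pi_\la^y(w^{2j})=-j(j+c)\,\Delta\,w^{2j-2}\qquad(j\in\half\Z).
\]
Let $l$ be a positive odd integer. The operator $w^l$ is a highest weight vector. It is killed by
$[\g_0,\g_0]$, and its weight takes the value $l$ on $h_r$. So it is $\g$-finite exactly when the
singular vector $\Sigma_l=(\ad\pi_\la^y)^{l+1}w^l$ vanishes. Being singular, $\Sigma_l$ commutes
with the coordinate functions $\g_2$. It is therefore a function, and we compute it by applying
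it to $1$:
\[
\Sigma_l=(\pi_\la^y)^{l+1}(w^l)=\Delta^{l+1}w^{-l-2}\prod_{j}j(j+c),\qquad
j=-\tfrac l2,\,-\tfrac l2+1,\dots,\tfrac l2 .
\]
No $j$ is zero. So $\Sigma_l=0$ if and only if $2c$ is an odd integer with $|2c|\le l$.

An odd highest weight vector of $\E^\la$ also commutes with $\g_2$, so it is a function on $\tZ$.
Up to a scalar it equals $Pw^l$, where $P$ is a monomial in $\Delta_1,\dots,\Delta_{r-1}$ and $l$
is odd. Dominance gives $l>0$, and $\g$-finiteness gives
$0=(\ad\pi_\la^y)^{l+1}(Pw^l)=P\Sigma_l$. Conversely, if $\Sigma_l=0$, then $w^l$ and all the
$Pw^l$ lie in $\E^\la$.

Thus the odd part vanishes unless $2c=\pm k$ with $k$ a positive odd integer, that is, unless
$\la=\frac12\pm\frac k{4m}$. In that case the odd part of $\gr\E^\la$ has highest weight vectors
$\phi^P\zeta^l$, with $l\ge k$ odd. All of them lie in $R(\OO)V^{(k)}$. The reverse inclusion
holds because $\gr\E^\la$ is a $G$-stable ring containing $R(\OO)$ and $\zeta^k$. \qed

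\begin{thebibliography}{BFFLS}

\bibitem[AB]{AB} A. Astashkevich and R. Brylinski, \emph{Non-local equivariant star product on
the minimal nilpotent orbit}, arXiv:math/0010257.

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{The local structure of characters},
J. Funct. Anal. 37 (1980), 27--55.

\bibitem[BFFLS]{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz and D. Sternheimer,
\emph{Deformation theory and quantization I}, Ann. Physics 111 (1978), 61--110.

\bibitem[BPR]{BPR} C. Beem, W. Peelaers and L. Rastelli, \emph{Deformation quantization and
superconformal symmetry in three dimensions}, Comm. Math. Phys. 354 (2017), 345--392.

\bibitem[Br1]{Br1} R. Brylinski, \emph{Quantization of double covers of nilpotent coadjoint
orbits I: noncommutative models}, arXiv:math/0002117.

\bibitem[Br2]{Br2} R. Brylinski, \emph{From Dixmier algebras to star products},
arXiv:math/0002118.

\bibitem[Br3]{Br3} R. Brylinski, \emph{Equivariant deformation quantization for the cotangent
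bundle of a flag manifold}, arXiv:math/0010258.

\bibitem[Br4]{Br4} R. Brylinski, \emph{Non-locality of equivariant star products on
$T^*(\mathbb{RP}^n)$}, arXiv:math/0010259.

\bibitem[BK]{BK} R. Brylinski and B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian
group actions}, J. Amer. Math. Soc. 7 (1994), 269--298.

\bibitem[DM]{DM} D. Davis and L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the
Orbit Method for real reductive groups}, arXiv:2503.14794.

\bibitem[DLO]{DLO} C. Duval, P. Lecomte and V. Ovsienko, \emph{Conformally equivariant
quantization: existence and uniqueness}, arXiv:math/9902032.

\bibitem[EKRS]{EKRS} P. Etingof, D. Klyuev, E. Rains and D. Stryker, \emph{Twisted traces and
positive forms on quantized Kleinian singularities of type A}, arXiv:2009.09437.

\bibitem[ES]{ES} P. Etingof and D. Stryker, \emph{Short star-products for filtered
quantizations, I}, SIGMA 16 (2020), 014.

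\bibitem[GP]{GP} V. Gorin and G. Panova, \emph{Asymptotics of symmetric polynomials with
applications to statistical mechanics and representation theory}, Ann. Probab. 43 (2015).

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of matrices are
normal}, Invent. Math. 53 (1979), 227--247.

\bibitem[Lo]{Lo} I. Losev, \emph{Deformations of symplectic singularities and orbit method for
semisimple Lie algebras}, Selecta Math. 28 (2022).

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals and
Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[MM]{MM} L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals for spin and
exceptional groups}, arXiv:2109.09124.

\end{thebibliography}

\end{document}
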